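\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym,tikz}

\title{A formula for V-shapes with triangle-free disjointness graphs\\ of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pach, Tardos, and T\'oth proved that the disjointness graph of a family of two-segment polygonal chains in the plane can be triangle-free and have arbitrarily large chromatic number. They place their chains one after the other, by a recursive procedure.

We prove their theorem with a closed formula. For any two powers of three, $a<b$, take the boundary of the wedge $a(x-a)\le y\le b(x+a)$, and end its lower side at $x=b$. Three short computations show that these chains represent the shift graph.
\end{abstract}

\section{Introduction}

A graph may need many colors even though it has no triangle. The classical examples are combinatorial, and a recurring task in geometric graph theory is to decide whether any of them can be represented by objects of a prescribed shape. This note shows that one such representation, known from a recursive construction, can be replaced by a formula.
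\smallskip

As usual, $\chi(G)$ stands for the chromatic number of a graph $G$, and $\omega(G)$ for its clique number. A class of graphs is \emph{$\chi$-bounded} if, on this class, $\chi$ is bounded by a function of $\omega$; see~\cite{SS20}. For instance, intersection graphs of axis-parallel rectangles form such a class~\cite{AG60}, whereas intersection graphs of segments do not~\cite{PKK14}. Several recent geometric constructions can be found in~\cite{T26}.
\smallskip

The \emph{disjointness graph} of a family of sets is the complement of its intersection graph: its edges are the disjoint pairs. By an argument of Larman, Matou\v sek, Pach, and T\"or\H ocsik~\cite{LMPT94}, disjointness graphs of segments in the plane satisfy $\chi\le\omega^4$. This breaks down for \emph{polygonal $k$-chains}, that is, paths made of $k$ segments. Triangle-free examples with unbounded chromatic number were found for $k=4$ by Pach, Tardos, and T\'oth~\cite{PTT17}, and for $k=3$ by M\"utze, Walczak, and Wiechert~\cite{MWW18}. The last case, $k=2$, is Theorem~1 of~\cite{PTT24}.
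\medskip

\noindent{\bf Theorem 1} (Pach, Tardos, and T\'oth~\cite{PTT24}){\bf .} \emph{For every integer $r$, there is a finite family of polygonal $2$-chains in the plane whose disjointness graph has no triangle and has chromatic number at least $r$.}
\medskip

All three constructions represent the shift graphs of Erd\H os and Hajnal~\cite{EH64}, and so does ours. The proof in~\cite{PTT24} orders the vertices co-lexicographically and inserts the chains one at a time, maintaining five invariants. At each step, a line is tilted by a sufficiently small angle and a point is moved sufficiently far away. We need no recursion and no choice of small or large parameters.
\smallskip

Let $a<b$ be powers of $3$. Since $b\ge3a$, the lines
$$y=a(x-a)\qquad\mbox{and}\qquad y=b(x+a)$$
meet at a point whose $x$-coordinate, $-a(b+a)/(b-a)$, lies in $[-2a,-a)$. Starting at this point, follow the first line to the right until $x=b$, and call the resulting segment $s_{ab}$. Starting at the same point, follow the second line to the right forever, and call the resulting half-line $h_{ab}$. Our \emph{V-shapes} are the sets
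$$V_{ab}=s_{ab}\cup h_{ab}.$$

\noindent{\bf Theorem 2.} \emph{Let $a<b$ and $c<d$ be powers of $3$. If $b=c$ or $a=d$, then $V_{ab}$ and $V_{cd}$ are disjoint. Otherwise, they have a common point with $0<x<\max(b,d)$.}
\medskip

The formula is best understood through an observation in~\cite[Theorem~12(i)]{PTT17}: for lines $L_a$ in general position, the punctured lines $L_a\setminus L_b$, $a<b$, represent the shift graph. These sets are disconnected. We keep a segment of $L_a$ that stops before the puncture, and replace the part beyond the puncture by a half-line \emph{parallel to $L_b$}, attached to the other end of the segment. Parallelism is also used to create disjoint pairs in~\cite[Theorem~12(ii)]{PTT17}, for planes in $\mathbb R^4$. The idea of treating the non-edges with $c<b$ and with $c>b$ by different pieces of a chain appears in both~\cite{MWW18} and~\cite{PTT24}.
\smallskip

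We prove Theorem~2 in Section~2 and deduce Theorem~1 in Section~3. Neither proof relies on any outside result. Section~4 contains some remarks.

\section{Tangents of a parabola---Proof of Theorem 2}

Let $L_a$ be the line $y=a(x-a)$, a tangent of the parabola $y=x^2/4$. Two such lines are compared by the identity
\begin{equation}\label{eq}
a(x-a)-c(x-c)=(c-a)(a+c-x).
\end{equation}
By symmetry, we may assume that $a\le c$, and hence $a\ne d$. There are three cases; see Fig.~\ref{cases}. In each of them, we use that distinct powers of $3$ differ by a factor of at least $3$.
\medskip

{\bf Case A:} $c<b$.

We have $0<a+c\le2c<\min(b,d)$. Therefore, the point $(a+c,ac)$, which lies on $L_a$ and on $L_c$, belongs to both $s_{ab}$ and $s_{cd}$.
\medskip

{\bf Case B:} $c>b$.

Both $h_{ab}$ and $s_{cd}$ extend over the interval $0\le x\le d$. At $x=0$, the half-line is above the segment, as $ab>-c^2$. At $x=d$, it is below the segment, as
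$$b(d+a)<2bd\le\tfrac23cd\le c(d-c).$$
So they cross in between.
\medskip

{\bf Case C:} $c=b$.

We claim that every point $(x,y)\in V_{ab}$ satisfies
$$b(x-b)<y\le b(x+a)<d(x+b).$$
The first inequality is clear on $h_{ab}$, where $y=b(x+a)$, and on $s_{ab}$ it follows from~(\ref{eq}), because $x\le b<a+b$. The second holds because $s_{ab}$ has a smaller slope than $h_{ab}$ and the same left endpoint. The third holds because $a<b<d$ and $x+b\ge b-2a>0$.

Thus, $V_{ab}$ misses the lines $y=b(x-b)$ and $y=d(x+b)$, whose union contains $V_{bd}=V_{cd}$. \hfill$\Box$

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[scale=0.95,font=\small]
\foreach \t/\name in {0/{A: $c<b$},4.6/{B: $c>b$},9.2/{C: $c=b$}}{
  \begin{scope}[shift={(\t,0)}]
    \draw[->] (3.5,0)--(0,0)--(1.1,2.2);
    \node[left] at (0.9,1.8) {$h_{cd}$};
    \node[below] at (0.7,0) {$s_{cd}$};
    \node at (1.9,-1.1) {\name};
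  \end{scope}}
\draw[very thick,->] (2.3,-0.5)--(1.1,1)--(3.8,1.9);
\node at (2.4,1.8) {$h_{ab}$};
\node at (1.05,0.5) {$s_{ab}$};
\begin{scope}[shift={(4.6,0)}]
  \draw[very thick,->] (1.5,0.5)--(1.1,1)--(3.8,-0.5);
  \node at (2.3,0.75) {$h_{ab}$};
  \node at (1.05,0.5) {$s_{ab}$};
\end{scope}
\begin{scope}[shift={(9.2,0)}]
  \draw[very thick,->] (1.7,0.25)--(1.1,1)--(3.8,1);
  \node at (2.4,1.3) {$h_{ab}$};
  \node at (1.05,0.5) {$s_{ab}$};
\end{scope}
\end{tikzpicture}
\caption{The three cases for $a<c$, not to scale, with $L_c$ drawn horizontally.}\label{cases}
\end{center}
\end{figure}

\section{Coloring pairs---Proof of Theorem 1}

Take the sets $V_{ab}$ with $a<b$ in $\{3,3^2,\ldots,3^n\}$, and end every half-line at $x=3^n$. This gives ordinary polygonal $2$-chains, and the common points supplied by Theorem~2 are kept. Their disjointness graph is therefore the \emph{shift graph} $S_n$, in which $(a,b)$ and $(c,d)$ are adjacent exactly when $b=c$ or $a=d$. For completeness, we include the standard proofs of its two basic properties~\cite{EH64}.
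\smallskip

Adjacent pairs have different first entries, so a triangle could be written as $(a,b)$, $(c,d)$, $(e,f)$ with $a<c<e$. Then $c=b=e$, which is impossible.

Given a proper coloring with $t$ colors, let $C_a$ be the set of colors used on the pairs with first entry $a$. For $a<b$, the color of $(a,b)$ belongs to $C_a$ but not to $C_b$. Hence the $n$ sets $C_a$ are distinct, and $n\le2^t$. Choosing $n=2^r$, we obtain $\chi(S_n)\ge r$. \hfill$\Box$

\section{Concluding remarks}

{\bf A.} Chains with the same first index overlap in a segment. Theorem~1 allows this, but it is easy to avoid: translate each chain $V_{ab}$ of Section~3 upward by $\varepsilon b$. For small $\varepsilon>0$, \emph{the disjointness graph is still $S_n$, and any two chains have at most two common points}, just as in~\cite{PTT24}.

Indeed, disjoint segments stay disjoint, and transversal crossings at interior points survive. Every intersecting pair has such a crossing. For $a<c$, it is the one found in Case~A or~B, and for $a=c$, the sides $h_{ab}$ and $h_{ad}$ cross at $(-a,0)$.

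To count common points, first let $a<c$, and consider the chains before the translation. The side $s_{ab}$ misses $h_{cd}$, since $a(x-a)<d(x+c)$ for $x\ge-2a$. By~(\ref{eq}), the apex of $V_{ab}$ is above $L_c$, and $s_{ab}$ reaches $L_c$ only if $c<b$. The side $h_{ab}$, of slope $b$, reaches $L_c$ only if $c>b$. So at most two of the four pairs of sides meet, and sides that meet have different slopes. Both facts persist after the translation. Finally, if $a=c$ and $b<d$, then after the translation $V_{ad}$ lies strictly above the line of $s_{ab}$, and each of its sides meets $h_{ab}$ at most once.
\medskip

{\bf B.} Like the original construction, Theorem~2 represents the whole shift graph by V-shapes with one infinite side. This is all that is used in~\cite{PTT24} to derive Corollary~4 (on $2$-way infinite $4$-chains) and Proposition~9 (on large odd-girth), so our formula serves for those as well. Theorems~3 and~5 of that paper, on $3$-chains, are separate results, and we do not reprove them.
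\medskip

{\bf C.} Pach, Tardos, and T\'oth~\cite{PTT24} ask whether Theorem~1 holds with large girth in place of triangle-freeness, and they conjecture that it fails for chains that pairwise cross at most once. Our construction decides neither question. The graph $S_n$ contains $4$-cycles for $n\ge5$, and $V_{ab}$ crosses $V_{cd}$ twice when $a<c<d<b$.

\end{document}
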